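\documentclass[11pt,reqno]{amsart}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\F{\mathbf{F}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Gap{\operatorname{Gap}}
\newcommand\gen[1]{\langle#1\rangle}

\begin{document}
\title[The growth gap for residually soluble groups]{A short proof of the growth gap for residually soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard and Maini proved that a finitely generated residually soluble group is virtually nilpotent if its growth function satisfies $\log\gamma(n)=o(n^{1/4})$. We give a short proof with no case analysis, in which their study of soluble linear and permutation groups is replaced by one inequality for commutators of unitary operators. The proof works under the weaker hypothesis $\log\gamma(n)=O(n^{4/15})$.
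\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $X$. Write $\ell(g)$ for the word length of $g\in G$ in the alphabet $X\cup X^{-1}$, and $\ell(Y)$ for the greatest length of an element of a finite set $Y$. The \emph{growth function} $\gamma_X(n)$ counts the elements of length at most $n$. As usual, $\gamma\preceq\gamma'$ means that $\gamma(n)\le C\gamma'(Cn)$ for some constant $C$ and all $n\ge1$.

The groups of polynomial growth are exactly the virtually nilpotent ones, by Gromov's theorem~\cite{Gro}. Milnor and Wolf~\cite{Mil,Wol} had shown earlier that every finitely generated soluble group of subexponential growth is virtually nilpotent. This fails without solubility, as Grigorchuk's groups of intermediate growth show~\cite{Gri84}. His \emph{Gap Conjecture} (see~\cite{Gri14}) is the case $\beta=1/2$ of the following statement.

\begin{conjecture}[$\Gap(\beta)$]
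Every finitely generated group of growth strictly slower than $\exp(n^\beta)$ is virtually nilpotent.
\end{conjecture}

Grigorchuk~\cite{Gri89} and Lubotzky and Mann~\cite{LM} proved that a finitely generated residually nilpotent group is either virtually nilpotent or of growth $\succeq\exp(n^{1/2})$. For residually soluble groups, Wilson~\cite{Wil05,Wil11} obtained $\Gap(1/6)$, and Eberhard and Maini~\cite[Theorem~1.1]{EM} showed that $\log\gamma_X(n)=o(n^{1/4})$ forces virtual nilpotence. See~\cite{EMST,BTY} for later progress outside this class.

The purpose of this paper is to give a simpler proof of the theorem of Eberhard and Maini. The proof also gives a slightly better exponent.

\begin{theorem}\label{thm:main}
Let $G=\gen X$ be a finitely generated residually soluble group, and suppose that
\begin{equation}\label{eq:growth}
    \log\gamma_X(n)=O(n^{4/15}).
\end{equation}
Then $G$ is virtually nilpotent. In particular, this is so whenever $\log\gamma_X(n)/n^{1/4}\to0$.
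\end{theorem}

We keep the outline of \cite{Wil11,EM}. By Newman's bound on the derived length of soluble linear groups, the main task is to generate the derived subgroup $G^{(k)}$ by $o(9^{k/5})$ elements. Iterated commutators provide generators of length $O(4^k)$, and in a group of slow growth only a few short elements can be independent. This yields the exponent $1/4.16$ \cite[Proposition~3.5]{EM}. The longest part of \cite{EM} is the passage from there to $1/4$. It requires a modified derived length, Suprunenko's structure theorem, a joint induction over linear and permutation groups, and separate treatment of many small degrees.

We avoid all of this by measuring an element by how far it moves an almost invariant vector in $\ell^2(G)$. Again only a few small elements can be independent (Section~\ref{sec:irred}). But with a suitable form of this measurement, one of the four commutators $[a^{\pm1},b^{\pm1}]$ always costs at most a factor $\sqrt{11}$, in place of $4$ (Section~\ref{sec:energy}). The ordinary derived series is then enough.

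Apart from textbook facts, the proof quotes Newman's bound, the Milnor--Wolf theorem and the residually nilpotent case, all of which are also quoted in~\cite{EM}. The last of these rests on Lazard's theory of $p$-adic analytic groups and the Tits alternative. In Section~\ref{sec:nilpotent}, which may be skipped, we show that it too can be replaced by a short elementary argument.

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $d(H)$ is the least number of generators of $H$. Constants, named or implied, depend only on $G$ and $X$.

\section{Primitive quotients}

The reduction in this section is a version of Wilson's argument with self-centralizing chief factors~\cite{Wil05}; see also \cite[Section~2]{EM}.

\begin{theorem}[Newman~\cite{New}]\label{thm:newman}
A soluble subgroup of $\GL_n(p)$ has derived length less than $5\log_9n+6$.
\end{theorem}

\begin{proposition}\label{prop:reduction}
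Let $G$ be a residually soluble group such that $d(G^{(k)})$ is finite for all $k\ge0$ and $d(G^{(k)})=o(9^{k/5})$. Then $G^{(m)}$ is residually nilpotent for some $m$.
\end{proposition}

\begin{proof}
Let $Q$ be a finite soluble quotient of $G$, and let $P$ be the primitive group induced by $Q$ on the cosets of a maximal subgroup. Then $P$ has a unique minimal normal subgroup $V\cong\F_p^n$, and $C_P(V)=V$ (see \cite[A.15]{DH}). The last nontrivial derived subgroup $P^{(k)}$ is abelian and contains $V$, so it equals $V$. Hence $V$ is a quotient of $G^{(k)}$, and $P/V\le\GL_n(p)$ has derived length $k$. By Theorem~\ref{thm:newman},
\[
    9^{(k-6)/5}<n\le d(G^{(k)}).
\]
It follows that $k<m$ for some $m$ depending only on $G$. Thus $Q^{(m)}$ lies in every maximal subgroup of $Q$. Since the Frattini subgroup of $Q$ is nilpotent, so is $Q^{(m)}$.

Each $G/G^{(k)}$ is polycyclic, hence residually finite, and $\bigcap_kG^{(k)}=1$. So every nontrivial element of $G^{(m)}$ survives in some such $Q^{(m)}$.
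\end{proof}

\section{Irredundant sequences}\label{sec:irred}

Call a sequence $y_1,\dots,y_n$ in $G$ \emph{irredundant} if $y_i\notin\gen{y_1,\dots,y_{i-1}}$ for each $i$. Let $G$ act on the real Hilbert space $\ell^2(G)$ by $(gf)(h)=f(g^{-1}h)$. The first lemma is a relative of the isoperimetric inequality for the discrete cube. Arguments of this type are used to bound F{\o}lner functions in \cite{Ers,EZ}.

\begin{lemma}\label{lem:cube}
Let $f\in\ell^2(G)$ have finite nonempty support $S$. If $y_1,\dots,y_n$ is irredundant and $\|y_if-f\|\le\|f\|$ for all $i$, then $n\le16\log_2|S|$.
\end{lemma}

\begin{proof}
We may assume that $\|f\|=1$, so that $\langle y_if,f\rangle\ge1/2$. Put $H_i=\gen{y_1,\dots,y_i}$ and
\[
    S_i=\{s\in S:|S\cap H_is|\ge2|S\cap H_{i-1}s|\}.
\]
The numbers $|S\cap H_is|$ are nondecreasing in $i$ and lie between $1$ and $|S|$, so each $s$ belongs to at most $\log_2|S|$ of the sets $S_i$.

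If $s$ and $y_is$ both lie in $S$, then one of them lies in $S_i$, because $H_{i-1}s$ and $H_{i-1}y_is$ are disjoint subsets of $H_is=H_iy_is$. By Cauchy--Schwarz,
\[
    \frac12\le\sum_sf(s)f(y_is)\le2\|f1_{S_i}\|.
\]
Therefore $n/16\le\sum_i\|f1_{S_i}\|^2\le\log_2|S|$.
\end{proof}

We apply this to a standard test function, which decays exponentially with word length.

\begin{lemma}\label{lem:vector}
Suppose that $G=\gen X$ satisfies \eqref{eq:growth}. For every $L\ge1$ there is a vector $f\in\ell^2(G)$ such that
\begin{enumerate}[\upshape(a)]
    \item $\|gf-f\|\le\ell(g)$ for all $g\in G$;
    \item every irredundant sequence $(y_i)$ with $\|y_if-f\|\le L$ for all $i$ has $O(L^{4/11})$ terms.
\end{enumerate}
In particular, an irredundant sequence of elements of length at most $L$ has $O(L^{4/11})$ terms.
\end{lemma}

\begin{proof}
We may assume that $L$ is an integer. Since $\log\gamma_X(2Lm)=O((Lm)^{4/15})$, there is a positive integer $m=O(L^{4/11})$ with $\gamma_X(2Lm)<2^m$. Put $R=2Lm$ and $q=1+1/(2L)$, and define
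\[
    f(g)=\max\{q^{R-\ell(g)},1\}-1.
\]
The support of $f$ has fewer than $2^m$ elements, and
\[
    \|f\|\ge q^R-1\ge2^m-1\ge\gamma_X(R).
\]
For $x\in X\cup X^{-1}$, the difference $|f(x^{-1}g)-f(g)|$ is at most $(q-1)(f(g)+1)$, and it vanishes if $\ell(g)>R$. Hence
\[
    \|xf-f\|\le\frac{\|f\|+\gamma_X(R)^{1/2}}{2L}\le\frac{\|f\|}L.
\]
Rescale $f$ so that $\|f\|=L$. Then (a) follows from the triangle inequality, and (b) from Lemma~\ref{lem:cube}.
\end{proof}

One consequence is a form of the generalized Milnor lemma of \cite[Lemma~3.3]{EM} and \cite{EMST}. The chain argument is theirs.

\begin{corollary}\label{cor:milnor}
Suppose that $G=\gen X$ satisfies \eqref{eq:growth}. There is a constant $C_1$ such that, if $Y\subseteq G$ and $\ell(Y)\le L$ with $L\ge1$, then the normal closure of $Y$ is generated by the elements $y^g$ with $y\in Y$ and $\ell(g)\le C_1\sqrt L$.
\end{corollary}

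\begin{proof}
Let $H_i=\gen{y^g:y\in Y,\ \ell(g)\le i}$. If $H_0<H_1<\dots<H_r$, then picking a new generator at each step gives an irredundant sequence of $r$ elements of length at most $L+2r$. By Lemma~\ref{lem:vector}, $r=O(\sqrt{L+2r})$, so $r=O(\sqrt L)$. Hence $H_r=H_{r+1}$ for some $r\le C_1\sqrt L$. This subgroup is closed under conjugation by $X\cup X^{-1}$, so it is the normal closure of $Y$.
\end{proof}

\section{The energy of a commutator}\label{sec:energy}

Given $f\in\ell^2(G)$, put $D(g)=\|gf-f\|^2$ and define the \emph{energy} of $g$ to be
\[
    E(g)=8D(g)-D(g^2)=4\|(g-1)f\|^2+\|(g-1)^2f\|^2.
\]
The second equality is the parallelogram law for $(g-1)f$ and $g(g-1)f$. Both $D$ and $E$ are invariant under inversion, and $4D\le E\le8D$.

As a function of $f$, the quantity $\sqrt{E(g)}$ is a seminorm bounded by $6\|f\|$. Replacing $g$ by $g^h$ has the same effect as replacing $f$ by $hf$, so
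\begin{equation}\label{eq:conj}
    \sqrt{E(g^h)}\le\sqrt{E(g)}+6\|hf-f\|.
\end{equation}

The following inequality is the key to the proof.

\begin{lemma}\label{lem:key}
For all $a,b\in G$,
\[
    \sum_{i,j\in\{1,-1\}}E([a^i,b^j])\le22\bigl(E(a)+E(b)\bigr).
\]
Thus one of these four commutators has energy at most $11\max\{E(a),E(b)\}$.
\end{lemma}

\begin{proof}
Any four vectors satisfy $\sum_{i<j}\|v_i-v_j\|^2\le4\sum_i\|v_i\|^2$. For the vectors $a^{\pm1}f-f$ and $b^{\pm1}f-f$, the right side is $8D(a)+8D(b)$, and two of the six terms on the left are $D(a^2)$ and $D(b^2)$. Moving these two to the right leaves
\begin{equation}\label{eq:four}
    D(ab)+D(ba)+D(a^{-1}b)+D(ba^{-1})\le E(a)+E(b).
\end{equation}

Next we claim that, for all $u,v\in G$,
\begin{equation}\label{eq:two}
    E(uv)+E(vu)\le22\bigl(D(u)+D(v)\bigr).
\end{equation}
On $\ell^2(G)\oplus\ell^2(G)$ consider the vector $F=(f,f)$ and the unitary operator $W(\xi,\eta)=(u\eta,v\xi)$, whose square is $uv\oplus vu$. With $T=W+W^{-1}$ we have
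\begin{align*}
    D(u)+D(v)&=\|WF-F\|^2=\langle(2-T)F,F\rangle,\\
    E(uv)+E(vu)&=8\|W^2F-F\|^2-\|W^4F-F\|^2\\
    &=\langle(8-T^2)(4-T^2)F,F\rangle.
\end{align*}
The operator $T$ is self-adjoint with spectrum in $[-2,2]$, and on this interval
\[
    22(2-t)-(8-t^2)(4-t^2)=(2-t)^2+(2-t)(t+4)(t-1)^2\ge0.
\]
This proves \eqref{eq:two}. Taking $u=ab$ and $v=(ba)^{-1}$ gives
\[
    E([a^{-1},b^{-1}])+E([a,b])\le22\bigl(D(ab)+D(ba)\bigr).
\]
Add the same inequality with $a^{-1}$ in place of $a$, and apply \eqref{eq:four}.
\end{proof}

\begin{remark}
The term $-D(g^2)$ is what makes a saving possible. If $a$ and $b$ are reflections of the plane in two nearby lines through the origin, then all four commutators move a vector midway between the lines almost four times as far as $a$ and $b$ do. The energy weights a reflection about twice as heavily as a small rotation with the same displacement.
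\end{remark}

\begin{proposition}\label{prop:derived}
Suppose that $G=\gen X$ satisfies \eqref{eq:growth}. Then $G^{(k)}$ is generated by $O(11^{2k/11})$ elements of length $O(4^k)$.
\end{proposition}

\begin{proof}
Let $r_0=1$ and $r_{k+1}=2r_k+C_1$, so that $r_k=O(2^k)$. For now let $f$ be any vector with property (a) of Lemma~\ref{lem:vector}. Starting from $X_0=X$, we construct generating sets $X_k$ for $G^{(k)}$ with $\ell(X_k)\le r_k^2$.

Given $X_k$, choose for each pair $a,b\in X_k$ one of the commutators $[a^{\pm1},b^{\pm1}]$ of least energy, and let $Y$ be the set of those chosen. Then $\ell(Y)\le4r_k^2$. The normal closure of $Y$ is $G^{(k+1)}$, since it lies in $G^{(k+1)}$ and the elements of $X_k$ commute modulo it. By Corollary~\ref{cor:milnor}, $G^{(k+1)}$ is generated by
\[
    X_{k+1}=\{y^g:y\in Y,\ \ell(g)\le2C_1r_k\},
\]
and $\ell(X_{k+1})\le4r_k^2+4C_1r_k\le r_{k+1}^2$.

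Let $e_k$ be the maximum of $\sqrt E$ on $X_k$. Then $e_0\le\sqrt8$, and Lemma~\ref{lem:key} and \eqref{eq:conj} give
\[
    e_{k+1}\le\sqrt{11}\,e_k+12C_1r_k.
\]
Since $r_k=O(2^k)$ and $2<\sqrt{11}$, it follows that $e_k\le C_211^{k/2}$, with a constant $C_2\ge1$ that is independent of $f$.

Now fix $k$, and take $f$ to be the vector given by Lemma~\ref{lem:vector} for $L=C_211^{k/2}$. Every $x\in X_k$ satisfies $\|xf-f\|\le e_k\le L$. A minimal subset of $X_k$ generating $G^{(k)}$ is irredundant in any order, so it has $O(L^{4/11})=O(11^{2k/11})$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $11^{10}<9^{11}$, Proposition~\ref{prop:derived} gives $d(G^{(k)})=o(9^{k/5})$. By Proposition~\ref{prop:reduction}, some $N=G^{(m)}$ is residually nilpotent. As a finitely generated subgroup of $G$, it also satisfies \eqref{eq:growth}, so it is virtually nilpotent by \cite{Gri89,LM}. The nilpotent quotients of $N$ therefore have bounded derived length, and so $N$ is soluble. Hence $G$ is soluble, and the Milnor--Wolf theorem completes the proof.
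\end{proof}

\begin{remark}
At the end of \cite[Section~4]{EM} it is asked whether one can do better than $1/4$ for finitely generated subgroups of $\varprojlim S_4\wr\dots\wr S_4$. These groups are residually soluble, so Theorem~\ref{thm:main} shows that one can.
\end{remark}

\section{The residually nilpotent case}\label{sec:nilpotent}

We used \cite{Gri89,LM} only to see that $N$ is soluble. Here is a direct proof of that step, which leaves the theorems of Newman and Milnor--Wolf as the only substantial results quoted. It adapts P.~Hall's argument~\cite{Hal} that the derived factors of a finite $p$-group, other than the last, are large.

\begin{proposition}
A finitely generated residually nilpotent group $G=\gen X$ satisfying \eqref{eq:growth} is soluble.
\end{proposition}

\begin{proof}
Suppose not, and let $k$ be large. For $0\le j\le2^k$, write $j=2^{i_1}+\dots+2^{i_s}$ with $i_1>\dots>i_s\ge0$, and form the left-normed commutator subgroup
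\[
    M_j=[G^{(k)},G^{(i_1)},\dots,G^{(i_s)}].
\]
Thus $M_0=G^{(k)}$ and $M_{2^k}=G^{(k+1)}\ne1$. For any normal subgroup $M$ and $i\ge1$, the three subgroups lemma gives $[M,G^{(i)}]\le[M,G^{(i-1)},G^{(i-1)}]$. By induction,
\[
    [M,G^{(i)}]\le[M,G^{(i-1)},G^{(i-2)},\dots,G^{(0)},G]\qquad(i\ge0).
\]
Taking $2^i$ to be the largest power of $2$ dividing $j+1$, and $M=M_{j+1-2^i}$, we get $M_{j+1}\le[M_j,G]$. In particular every $M_j$ is nontrivial. Residual nilpotence then gives $[M_j,G]<M_j$, so $M_0>M_1>\dots>M_{2^k}$.

By Proposition~\ref{prop:derived}, there is a constant $C_3\ge1$ such that each $G^{(i)}$ with $i\le k$ is generated by elements of length at most $B=C_34^k$. Suppose that a normal subgroup $M$ is generated by elements of length at most $L$, where $L\ge5B$. Then $[M,G^{(i)}]$ is normally generated by commutators of length at most $2L+2B\le12L/5$. By Corollary~\ref{cor:milnor} it is generated by elements of length at most $12L/5+O(\sqrt L)$, which is at most $5L/2$ as $k$ is large. Consequently $M_j$ is generated by elements of length at most $5B(5/2)^s$.

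At least half of the integers $0\le j<2^k$ have $s\le k/2$. For each of these we can choose an element of $M_j\setminus M_{j+1}$ of length at most $5B(5/2)^{k/2}=O(40^{k/2})$. Listed in decreasing order of $j$, the chosen elements form an irredundant sequence. Lemma~\ref{lem:vector} now gives $2^{k-1}=O(40^{2k/11})$, which is false for large $k$ because $40^2<2^{11}$.
\end{proof}

\end{document}
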